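\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\aX}{\mathcal{X}}
\newcommand{\aY}{\mathcal{Y}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sma}{\wedge}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\thick}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
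\newtheorem*{Acor}{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[The K\"unneth theorem for $TP$ over a commutative ring]
{The K\"unneth theorem for topological periodic cyclic homology over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D55.}
\keywords{K\"unneth theorem, topological Hochschild homology, cyclotomic spectra, Tate construction.}

\begin{abstract}
Over any commutative ring, topological periodic cyclic homology of smooth and proper dg categories satisfies the K\"unneth formula modulo $(p,v_1)$. The formula holds $p$-adically when $p$ is nilpotent in the ring, and without completion when the ring is perfect. Neither completion can be omitted in general.
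\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Topological periodic cyclic homology ($TP$) is the Tate construction for the action of the circle group $\bT$ on topological Hochschild homology ($THH$). Hesselholt~\cite{He} used it to give a cohomological formula for zeta functions over finite fields. Bhatt--Morrow--Scholze~\cite{BMS2} showed that on commutative rings it is assembled from crystalline cohomology or, in mixed characteristic, from what is now called prismatic cohomology. Since $TP$ is defined for dg categories, it is the natural candidate for a noncommutative form of these theories. For that role it needs a K\"unneth formula.

Blumberg--Mandell~\cite{BM} proved such a formula for smooth and proper dg categories over a perfect field $k$ of characteristic $p$. They also raised the problem of extending it to other bases and to other closed subgroups of $\bT$. Over a perfect field, Antieau--Mathew--Nikolaus~\cite{AMN} treated all closed subgroups and removed the hypothesis on one of the two factors. Their argument rests on the fact that $THH_*(k)$ is even and regular. The extensions in positive and mixed characteristic that we know of keep a hypothesis of this kind. Discrete valuation rings are treated in \cite{AMN} and by Matsumoto~\cite{Mats}, with $THH$ replaced by $THH$ relative to $\bS[z]$, and Mathew~\cite[\S4]{Ma} adapts the argument to the perfect rings that arise in his study of families over regular bases. For $R=\bZ$, $\bZ/p^2$, $\bF_p[x]$, or an imperfect field, the ring $THH_*(R)$ is neither even nor regular.

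In this paper we remove the hypothesis on the base. For a prime $p$, write $V(1)$ for the cofiber of the Adams self-map of the mod $p$ Moore spectrum.

\begin{main}[K\"unneth Formula]\label{main:K}
Let $R$ be a commutative ring, $\aX$ a smooth and proper $R$-linear dg category, and $\aY$ any $R$-linear dg category. Consider the natural map
\[
\kappa\colon TP(\aX)\sma_{TP(R)}TP(\aY)\to TP(\aX\otimes_R\aY).
\]
\begin{enumerate}
\item For every prime $p$, the map $V(1)\sma\kappa$ is an equivalence and $V(1)\sma TP(\aX)$ is a small $TP(R)$-module.
\item If $p$ is nilpotent in $R$, then $\kappa$ is a $p$-adic equivalence and $TP(\aX)/p$ is a small $TP(R)$-module.
\item If $R$ is a perfect $\bF_p$-algebra, then $\kappa$ is an equivalence and $TP(\aX)$ is a small $TP(R)$-module.
\end{enumerate}
The same statements hold for $TC^-=THH^{h\bT}$.
\end{main}

All products are derived, and no finiteness or regularity condition is placed on $R$. The K\"unneth and finiteness theorems of Blumberg--Mandell are contained in the case of (iii) where $R$ is a field. Taking $\aY$ to be a commutative $R$-algebra gives a base change formula, so (ii) has the following consequence for families in characteristic~$p$.

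\begin{Acor}
If $p$ is nilpotent in $R$, then $TP$ is a strong symmetric monoidal functor from smooth and proper $R$-linear dg categories to $p$-complete $TP(R)$-modules. It commutes with base change along every ring homomorphism $R\to R'$.
\end{Acor}

Part (i) amounts to saying that the cofiber of $\kappa$ is $KU$-local. The possible error in the K\"unneth formula therefore has a rational part and a $v_1$-periodic part. Both occur.

\begin{main}\label{main:sharp}
Let $p$ be any prime.
\begin{enumerate}
\item For $R=\bF_p(x)$ and $\aX=\aY=\Perf(R[y]/(y^p-y-x))$, the map $\kappa$ is not an equivalence.
\item For $R=\bZ_p$ and $\aX=\aY=\Perf(E)$, where $E$ is an elliptic curve over $\bZ_p$ with supersingular special fiber, $\kappa$ is not a $p$-adic equivalence.
\end{enumerate}
\end{main}

In particular, the Blumberg--Mandell theorem is false for general fields of characteristic $p$. For finite subgroups of $\bT$, on the other hand, no completion is needed over any commutative ring.

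\begin{main}\label{main:finite}
Let $R$, $\aX$, $\aY$ be as in Theorem~\ref{main:K}, and let $G<\bT$ be finite. Then $THH(\aX)^{tG}$ is a small $THH(R)^{tG}$-module, and
\[
THH(\aX)^{tG}\sma_{THH(R)^{tG}}THH(\aY)^{tG}\to THH(\aX\otimes_R\aY)^{tG}
\]
is an equivalence. The same holds for homotopy fixed points.
\end{main}

We deduce Theorems~\ref{main:K} and~\ref{main:finite} from a result about ring spectra. Following~\cite{AMN}, call a Borel equivariant module \emph{perfect} if it lies in the thick subcategory generated by the unit.

\begin{main}\label{main:gen}
Let $R$ be an $E_\infty$ ring and $F$ a finite spectrum whose homotopy groups are $p$-power torsion. Suppose there is a map of $E_\infty$ rings $B\to TC^-(R)$ with $F\sma B$ bounded above. Then for every smooth and proper $R$-linear category $\aX$, the $\bT$-equivariant $THH(R)$-module $F\sma THH(\aX)$ is perfect. Consequently, the K\"unneth formulas for $TP$ and $TC^-$ hold after smashing with $F$.
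\end{main}

The hypothesis passes from $R$ to every $R$-algebra, which is why Theorem~\ref{main:K} needs no assumption on the ring. With $B=TC(R)$ it is a Lichtenbaum--Quillen property of the kind studied in \cite{AR,HW,BHLS}. For ordinary rings we take $B=TC(\bZ)$. At the next height, Ausoni--Rognes~\cite{AR} show that $F\sma TC(\ell_p)$ is bounded above for $F$ of type $3$, where $\ell_p$ is the connective Adams summand and $p\geq5$. Theorem~\ref{main:gen} then gives a K\"unneth formula modulo $(p,v_1,v_2)$ over every $E_\infty$ $\ell_p$-algebra.

The proofs have three main ingredients:
\begin{itemize}
\item The cyclotomic Frobenius controls a dualizable module after restriction to $C_p$, over any base. This step is essentially the projection formula of Kondyrev--Mazel-Gee--Shah~\cite{KMS}. (See Section~\ref{sec:cyc}.)
\item Over a truncated sphere spectrum the orbits of $\bT$ are perfect, and with bounded $p$-torsion coefficients the orbit $\bT/C_p$ generates the unit. This carries the information from $C_p$ to $\bT$. It is modeled on the comparison of the two Tate constructions for $\bZ$-modules in \cite[IV.4.12]{NS}; see also \cite{DR}, where the image of $J$ plays for $THH(\bZ)$ the part that $\bZ$ plays for $THH(\bF_p)$. (See Sections~\ref{sec:main} and~\ref{sec:orbits}.)
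\item Over a perfect ring, the annihilator of the remaining obstruction is a Frobenius invariant ideal of the Witt vectors. Constancy of Betti numbers forces it to be the unit ideal. (See Sections~\ref{sec:perfect} and~\ref{sec:betti}.)
\end{itemize}

We leave two cases open. Theorem~\ref{main:gen} says nothing over the sphere spectrum, and we do not decide whether the analogue of Theorem~\ref{main:K}(iii) holds for $p$-completed $THH$ over perfectoid rings of mixed characteristic.

\section{Borel modules and the K\"unneth map}\label{sec:borel}

This section fixes notation and shows that perfectness can be tested on a single homotopy class. We work in $\infty$-categories throughout. For an $E_\infty$ ring $R$, an \emph{$R$-linear category} is a small idempotent complete $R$-linear stable $\infty$-category. For discrete $R$, these are the dg categories up to Morita equivalence.

Let $A$ be an $E_\infty$ ring with $\bT$-action and $G$ a closed subgroup of $\bT$. We write $\Mod_A^G$ for the category of $A$-modules in Borel $G$-spectra, and $\thick{\ldots}$ for the thick subcategory generated by the listed objects. Thus the perfect modules are the objects of $\thick{A}$. The functors $(-)^{hG}$ and $(-)^{tG}$ are exact and lax symmetric monoidal. The canonical map $N^{hG}\to N^{tG}$ is monoidal, with fiber $\Sigma^{\dim G}N_{hG}$ \cite[\S\S I.3--4]{NS}.

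\begin{defn}
Let $T$ be an exact lax symmetric monoidal functor from $\Mod_A^G$ to spectra. Its \emph{K\"unneth map} is
\[
\kappa^T_{M,N}\colon T(M)\sma_{T(A)}T(N)\to T(M\sma_AN).
\]
If $M$ is dualizable, $c_M\in\pi_0T(M\sma_AM^\vee)$ denotes the image of $1\in\pi_0T(A)$ under coevaluation.
\end{defn}

The following observation is the starting point of \cite{AMN}. It holds because the modules satisfying its conclusions form a thick subcategory containing $A$.

\begin{lem}\label{lem:thick}
If $M$ is perfect, then $T(M)$ is a small $T(A)$-module and $\kappa^T_{M,N}$ is an equivalence for all $N$.
\end{lem}

We often apply this to $F\sma M$ with $F$ a finite spectrum, using $\kappa^T_{F\sma M,N}\simeq F\sma\kappa^T_{M,N}$. We also need a converse.

\begin{lem}\label{lem:rec}
Let $M\in\Mod_A^G$ be dualizable.
\begin{enumerate}
\item If $c_M$ is in the image of $\pi_0\kappa^{hG}_{M,M^\vee}$, then $M$ is perfect.
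\item If $c_M$ is in the image of $\pi_0\kappa^{tG}_{M,M^\vee}$, then $M\in\thick{A,A\sma G_+}$, and $\kappa^{tG}_{M,N}$ is an equivalence for all $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\aP=\thick{A}$ in case (i) and $\aP=\thick{A,A\sma G_+}$ in case (ii). The exact functor $\map(-,M)$ on $\aP$ is an ind-object. That is, the maps $P_i\to M$ with source in $\aP$ form a filtered system, and
\begin{equation}\label{eq:ind}
\colim_i\map(P,P_i)\simeq\map(P,M)\qquad(P\in\aP).
\end{equation}
Under the identification $\pi_0(N\sma_AM^\vee)^{hG}=[M,N]$, the class $c_M$ is the identity of $M$. If it lifts to $\colim_i\pi_0(P_i\sma_AM^\vee)^{hG}$, then $M$ is a retract of some $P_i$ and so lies in $\aP$.

Taking $P=A$ in \eqref{eq:ind} gives $\colim P_i^{hG}\simeq M^{hG}$. Hence $\kappa^{hG}_{M,M^\vee}$ factors through $\colim(P_i\sma_AM^\vee)^{hG}$, which proves (i).

In case (ii), taking $P=A\sma G_+$ also gives $\colim P_i\simeq M$. Homotopy orbits preserve colimits, so $\colim P_i^{tG}\simeq M^{tG}$. Hence $\kappa^{tG}_{M,M^\vee}$ factors through the lower left corner of the square
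\[
\begin{array}{ccc}
\colim(P_i\sma_AM^\vee)^{hG}&\longrightarrow&(M\sma_AM^\vee)^{hG}\\
\downarrow&&\downarrow\\
\colim(P_i\sma_AM^\vee)^{tG}&\longrightarrow&(M\sma_AM^\vee)^{tG}.
\end{array}
\]
The vertical fibers are homotopy orbits and so agree. The square is therefore cartesian, and $c_M$ lifts to the upper left corner. The last assertion follows because $(-)^{tG}$ vanishes on modules of the form $N\sma G_+$.
\end{proof}

\section{Dualizable cyclotomic modules}\label{sec:cyc}

Here we record what the Frobenius tells us about the action of $C_p$. We use the cyclotomic spectra of Nikolaus--Scholze~\cite{NS}: spectra $N$ with $\bT$-action and equivariant maps $\varphi=\varphi_p\colon N\to N^{tC_p}$. The functor $THH$ is symmetric monoidal from $R$-linear categories to cyclotomic $THH(R)$-modules, and a smooth and proper category $\aX$ is dualizable with dual $\aX^{\op}$; see \cite[\S3]{AMN} and \cite[\S2]{Ma}. Thus $THH(\aX)$ is a dualizable cyclotomic module.

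For bounded below $N$ with $\bT$-action, the canonical monoidal maps
\begin{equation}\label{eq:NS}
N^{tC_{p^r}}\to(N^{tC_p})^{hC_{p^{r-1}}},\qquad
(N^{t\bT})^\wedge_p\to(N^{tC_p})^{h\bT}
\end{equation}
are equivalences \cite[II.4.1--2]{NS}.

The last assertion of the next proposition is an instance of the dualizability criterion of \cite{KMS}. Over a perfect field it appears in \cite[\S2]{Ma}. We give a direct proof.

\begin{prop}\label{prop:Cp}
Let $A$ be a cyclotomic $E_\infty$ ring and $M$ a dualizable cyclotomic $A$-module. Then the restriction of $M$ to $\Mod_A^{C_p}$ lies in $\thick{A,A\sma C_{p+}}$, and $\varphi$ induces an equivalence $M\sma_{A,\varphi}A^{tC_p}\simeq M^{tC_p}$.
\end{prop}

\begin{proof}
The Frobenius of $M\sma_AM^\vee$ is the composite
\[
M\sma_AM^\vee\xrightarrow{\varphi\sma\varphi}M^{tC_p}\sma_{A^{tC_p}}(M^\vee)^{tC_p}\xrightarrow{\kappa}(M\sma_AM^\vee)^{tC_p}.
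\]
Coevaluation is a cyclotomic map, so this composite takes $c_M$ to $c_M$. Lemma~\ref{lem:rec}(ii) gives the first assertion. It also shows that $(-)^{tC_p}$ is a strong symmetric monoidal functor from dualizable cyclotomic $A$-modules to $A^{tC_p}$-modules. A monoidal transformation between strong symmetric monoidal functors is invertible on dualizable objects \cite[4.6]{AMN}, and the second assertion follows.
\end{proof}

\section{A thick subcategory argument (Proof of Theorem~\ref{main:gen})}\label{sec:main}

In this section we reduce Theorem~\ref{main:gen} to two lemmas about orbits, and then deduce parts (i) and (ii) of Theorem~\ref{main:K}.

Put $A=THH(R)$. Since $F\sma\tau_{<0}B$ is bounded above, we may replace $B$ by its connective cover. The map $B\to A^{h\bT}$ is the same as an equivariant $E_\infty$ map $B\to A$, where $B$ has the trivial action. Under these hypotheses we prove the following two statements about $\Mod_A^{\bT}$ in Section~\ref{sec:orbits}.

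\begin{lem}\label{lem:orbit}
For every finite $H<\bT$, the module $F\sma A\sma(\bT/H)_+$ is perfect.
\end{lem}

\begin{lem}\label{lem:nilp}
For every module $N$, we have $F\sma N\in\thick{F\sma N\sma(\bT/C_p)_+}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main:gen}]
Let $M=THH(\aX)$. Induction from $C_p$ to $\bT$ is exact, and it takes the restriction of $N$ to $N\sma(\bT/C_p)_+$. Applying it to Proposition~\ref{prop:Cp} gives
\[
M\sma(\bT/C_p)_+\in\thick{A\sma(\bT/C_p)_+,\ A\sma\bT_+}.
\]
By Lemma~\ref{lem:orbit}, $F\sma M\sma(\bT/C_p)_+$ is perfect. By Lemma~\ref{lem:nilp}, so is $F\sma M$. The K\"unneth formulas follow from Lemma~\ref{lem:thick}.
\end{proof}

To specialize to ordinary rings we use three known results.
\begin{itemize}
\item If $F$ is a $p$-local finite spectrum of type at least $2$, such as $V(1)$ or its dual, then $F\sma TC(\bZ)$ is bounded above. This follows from the computations of B\"okstedt--Madsen~\cite{BoM} for odd $p$ and of Rognes~\cite{Ro} for $p=2$. See \cite{HW} for a proof at all primes.
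\item A spectrum $C$ is $KU$-local if and only if $[V(1),C]_*=0$ for every prime $p$ \cite[4.8]{Bou}.
\item The ring spectrum $K(\bZ/p^n)$ is $KU/p$-acyclic \cite[1.1]{BCM}.
\end{itemize}

\begin{cor}\label{cor:rings}
Let $R$ be a commutative ring, $\aX$ smooth and proper over $R$, and $M=THH(\aX)\in\Mod_A^{\bT}$.
\begin{enumerate}
\item The module $V(1)\sma M$ is perfect for every $p$. For all $T$ and $N$, the cofiber of $\kappa^T_{M,N}$ is $KU$-local.
\item If $p$ is nilpotent in $R$, then $M/p$ is perfect.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{main:gen} to $TC(\bZ)\to TC^-(\bZ)\to TC^-(R)$, with $F$ equal to $V(1)$ and to its dual.

For (ii), let $C$ be the cofiber of $\kappa^{h\bT}_{M,M^\vee}$, and suppose $p^n=0$ in $R$. The trace makes $C$ a $K(\bZ/p^n)$-module, so $C/p$ is $KU$-acyclic. It is also $KU$-local by (i), hence zero. Thus $\kappa^{h\bT}$ is an equivalence for $M/p$ and its dual, and Lemma~\ref{lem:rec}(i) applies.
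\end{proof}

Parts (i) and (ii) of Theorem~\ref{main:K} now follow from Lemma~\ref{lem:thick}.

\section{Orbits over a truncated ring (Proof of Lemmas~\ref{lem:orbit} and~\ref{lem:nilp})}\label{sec:orbits}

Both lemmas come from statements about rings with trivial action. Let $\lambda$ be the standard complex representation of $\bT$, and let $t\in H^2(B\bT;\bZ)$ be its Euler class. For a representation $U$, we write $S(U)$ for the unit sphere and $S^U$ for the one-point compactification. They are related by the cofiber sequence $S(U)_+\to S^0\to S^U$.

\begin{prop}\label{prop:trunc}
Let $\bS_n=\tau_{\leq n}\bS$, with trivial action. For every finite $H<\bT$, the module $\bS_n\sma(\bT/H)_+$ is perfect in $\Mod_{\bS_n}^{\bT}$.
\end{prop}

\begin{proof}
By inflation along $\bT\to\bT/H\cong\bT$, it is enough to treat $H=1$.

The first step is a form of James periodicity. The module $\Sigma^{-2}\bS_n\sma S^\lambda$ is classified by an element of the group $[B\bT,BGL_1\bS_n]$. This group is finite, because $BGL_1\bS_n$ has finitely many nonzero homotopy groups, all finite, and $B\bT$ has finite type. So $\bS_n\sma S^{m\lambda}\simeq\Sigma^{2m}\bS_n$ for some $m\geq1$. It follows that $K=\bS_n\sma S(m\lambda)_+$ is perfect.

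The module $K$ is built from finitely many free cells, so it is compact. We claim that it generates. Suppose $\map(K,N)=0$, and put $N'=N\sma\bZ$. Since $\map(K,-)$ preserves colimits, $\map(K,N')=0$. The Thom isomorphism for $\bZ$ gives
\[
\map(\bS_n\sma S(j\lambda)_+,N')\simeq (N')^{h\bT}/t^j\qquad(j\geq1).
\]
The case $j=m$ shows that $t$ acts invertibly on $(N')^{h\bT}$. For $j=1$ the left side is the underlying spectrum of $N'$, so $N\sma\bZ=0$. Induction up the Postnikov tower gives $N\sma\bS_n=0$. As $N$ is a retract of this spectrum, $N=0$.

Since $K$ is a compact generator, $\thick{K}$ contains every compact object. In particular it contains $\bS_n\sma\bT_+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
The $B$-module $V=F\sma B$ has its homotopy in an interval of some finite length $n$. Its endomorphism ring therefore has no homotopy above degree $n$, and the action of the connective ring $B$ factors through $\tau_{\leq n}B$. This ring is an $E_\infty$ $\bS_n$-algebra. We obtain an exact functor
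\[
\Mod_{\bS_n}^{\bT}\xrightarrow{\,V\sma_{\bS_n}(-)\,}\Mod_{\tau_{\leq n}B}^{\bT}\longrightarrow\Mod_B^{\bT}\xrightarrow{\,A\sma_B(-)\,}\Mod_A^{\bT}.
\]
It takes $\bS_n$ to the perfect module $F\sma A$, and it takes $\bS_n\sma(\bT/H)_+$ to $F\sma A\sma(\bT/H)_+$. Now apply Proposition~\ref{prop:trunc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nilp}]
Let $\rho=\lambda^{\otimes p}$, and let $a^j\colon S^0\to S^{j\rho}$ be the inclusion. Consider the $B$-modules $V$ for which $V\sma a^j$ is null in $\Mod_B^{\bT}$ for some $j$. This class is closed under shifts. It is closed under extensions, the exponents adding. It contains every module over the discrete ring $(\pi_0B)/p$, because $\bF_p\sma a$ is the Euler class $pt=0\in H^2(B\bT;\bF_p)$.

The module $F\sma B$ has finitely many nonzero homotopy groups, all killed by a power of $p$, so it belongs to the class. Smashing over $B$ with $N$, we find that $F\sma N\sma a^j$ is null in $\Mod_A^{\bT}$ for some $j$. Hence $F\sma N$ is a retract of $F\sma N\sma S(j\rho)_+$. Finally, $S(j\rho)$ is a finite $\bT$-complex all of whose cells have type $\bT/C_p$.
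\end{proof}

\section{Finite subgroups of the circle (Proof of Theorem~\ref{main:finite})}\label{sec:finite}

For a finite group, we show that the $KU$-local error of Corollary~\ref{cor:rings} vanishes. By Lemma~\ref{lem:thick}, Theorem~\ref{main:finite} follows from the first assertion below. The second is included for the induction.

\begin{thm}
Let $R$ be a commutative ring, $A=THH(R)$, and $M=THH(\aX)$ with $\aX$ smooth and proper over $R$. For every $n\geq1$, the module $M$ is perfect in $\Mod_A^{C_n}$, and $A^{hC_n}$ is $KU/q$-acyclic for every prime $q$.
\end{thm}

\begin{proof}
For $n=1$, dualizable modules are perfect and $A$ is a $\bZ$-module. Let $n>1$ and $G=C_n$. For bounded below $N$ with $\bT$-action, restriction to the Sylow subgroups is an equivalence
\[
N^{tG}\simeq\prod_{p^r\|n}N^{tC_{p^r}}.
\]
Indeed, both sides commute with the limit of the Postnikov tower \cite[I.2.6]{NS}. For an Eilenberg--Mac\,Lane spectrum the action is trivial, and the claim is the Chinese remainder theorem.

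Combining this with \eqref{eq:NS}, the maps $\varphi_p$ give a monoidal natural transformation on bounded below cyclotomic spectra
\begin{equation}\label{eq:prod}
\prod_{p^r\|n}N^{hC_{p^{r-1}}}\to N^{tG}.
\end{equation}
Dualizable $A$-modules are bounded below, since $A$ is connective. For $N=M\sma_AM^\vee$, the map \eqref{eq:prod} takes $c_M$ to $c_M$. By induction, the class in the source is in the image of the K\"unneth map. The same is then true in the target, and $\kappa^{tG}_{M,M^\vee}$ is an equivalence by Lemma~\ref{lem:rec}(ii). For $N=A$, the map \eqref{eq:prod} makes $A^{tG}$ an algebra over a $KU/q$-acyclic ring. Since $A_{hG}$ is $KU/q$-acyclic as well, so is $A^{hG}$.

Let $C$ be the cofiber of $\kappa^{hG}_{M,M^\vee}$. If the action on $N$ extends to $\bT$, then $G$ acts trivially on $\pi_*N$, and the composite $N_{hG}\to N^{hG}\to N$ is a rational equivalence. The monoidal map $N^{hG}\to N\times N^{tG}$ is then a rational equivalence. The K\"unneth map for $M$ and $M^\vee$ is an equivalence for both factors, so $C\sma\bQ=0$. As an $A^{hG}$-module, $C$ is also $KU/q$-acyclic for all $q$. Thus $C$ is $KU$-acyclic. It is $KU$-local by Corollary~\ref{cor:rings}(i), so $C=0$. By Lemma~\ref{lem:rec}(i), $M$ is perfect.
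\end{proof}

\section{Perfect rings (Proof of Theorem~\ref{main:K}(iii))}\label{sec:perfect}

In this section $R$ is a perfect $\bF_p$-algebra, $A=THH(R)$, and $\aX$ is smooth and proper over $R$. We write $W=W(R)$ for the Witt vectors and $\phi$ for their Frobenius. By Lemma~\ref{lem:thick}, it is enough to prove the following theorem.

\begin{thm}\label{thm:perfect}
The module $M=THH(\aX)$ is perfect in $\Mod_A^{\bT}$.
\end{thm}

We recall from \cite[\S6]{BMS2} that
\[
\pi_*A=R[u],\qquad\pi_*A^{h\bT}=W[u,t]/(ut-p),\qquad\pi_*A^{t\bT}=W[t^{\pm1}],
\]
with $|u|=2$ and $|t|=-2$. The map $\varphi\colon A\to A^{tC_p}$ is a connective cover. If $N$ is a bounded below module over $THH(\bF_p)$, then $N^{h\bT}$ is $p$-complete and each homotopy group of $N_{h\bT}$ is killed by a power of $p$. So $N^{t\bT}$ is $p$-complete. When $N$ is cyclotomic, \eqref{eq:NS} therefore gives two monoidal maps
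\[
\mathrm{can},\ \varphi\colon N^{h\bT}\to N^{t\bT}.
\]
For $N=A$ they induce the identity and $\phi$, respectively, on $\pi_0=W$.

Let $C^h$ and $C^t$ be the cofibers of $\kappa^{h\bT}_{M,M^\vee}$ and $\kappa^{t\bT}_{M,M^\vee}$. By Corollary~\ref{cor:rings}(ii), $p$ acts invertibly on both. Let $e^h\in\pi_0C^h$ and $e^t\in\pi_0C^t$ be the images of $c_M$, and let $\fa\subset W$ be the annihilator of $e^h$. By Lemma~\ref{lem:rec}(i), our task is to show that $\fa=W$.

\begin{lem}\label{lem:frob}
The ideal $\fa$ is also the annihilator of $e^t$. It satisfies $\phi(\fa)=\fa$, and $pw\in\fa$ implies $w\in\fa$.
\end{lem}

\begin{proof}
Let $N$ be a dualizable cyclotomic $A$-module. Since $N_{h\bT}[1/p]=0$, the map $\mathrm{can}$ is an equivalence after inverting $p$. The same holds for $\varphi$. Indeed, $N$ is non-equivariantly a small $A$-module, so by Proposition~\ref{prop:Cp} the fiber of $N\to N^{tC_p}$ is bounded above. The fiber of $\varphi\colon N^{h\bT}\to N^{t\bT}$ is then a bounded above $A^{h\bT}$-module. It vanishes after inverting $p$, because $u$ becomes a unit.

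Apply this to $A$, $M$, $M^\vee$, and $M\sma_AM^\vee$. We find that $\mathrm{can}$ and $\varphi$ induce equivalences $C^h\to C^t$. Both take $e^h$ to $e^t$. The first is $W$-linear and the second is $\phi$-semilinear, which gives the first two claims. The third holds because $p$ acts invertibly on $C^h$.
\end{proof}

The other input is proved in Section~\ref{sec:betti}.

\begin{lem}\label{lem:local}
For each maximal ideal $\fm\subset R$, there is an element $w\in W$ with nonzero image in $W(R/\fm)$ such that multiplication by $w$ on $TP(\aX)$ factors through a small $TP(R)$-module.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Suppose $\fa\neq W$. Since $W$ is $p$-complete, the image of $\fa$ in $R$ lies in some maximal ideal $\fm$. Let $\pi\colon W\to W(R/\fm)$ be the projection. Given $w\in\fa$ with image $r\in\fm$, we can write
\[
w-[r^{(p-1)/p}]\,\phi^{-1}(w)=pw',
\]
where the brackets denote the Teichm\"uller lift. By Lemma~\ref{lem:frob}, $w'\in\fa$. Since $\pi$ kills $[r^{(p-1)/p}]$, we have $\pi(w)=p\,\pi(w')$. Thus $\pi(\fa)=p\,\pi(\fa)$ in the discrete valuation ring $W(R/\fm)$, and so $\pi(\fa)=0$.

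Now put $P'=TP(\aX^{\op})$. By Theorem~\ref{main:K}(ii), $C^t$ is the value at $P=TP(\aX)$ of the functor
\[
P\longmapsto\operatorname{cofiber}\bigl(P\sma_{TP(R)}P'\to(P\sma_{TP(R)}P')^\wedge_p\bigr)
\]
on $TP(R)$-modules. This functor is $W$-linear on maps. It vanishes on small modules because $P'$ is $p$-complete. The element $w$ of Lemma~\ref{lem:local} therefore annihilates $\pi_*C^t$. So $w\in\fa$ and $\pi(w)\neq0$, a contradiction.
\end{proof}

\section{Betti numbers in families (Proof of Lemma~\ref{lem:local})}\label{sec:betti}

We represent $TP(\aX)$ by a periodic complex of finite free $W$-modules and show that its differential has constant rank. The element $w$ will be a power of a minor.

We use the following theorem of Antieau--Mathew--Nikolaus \cite[2.15]{AMN}: if $A'$ is an $E_\infty$ ring with $\bT$-action such that $\pi_*A'$ is even, regular, noetherian, and of finite Krull dimension, then every dualizable object of $\Mod_{A'}^{\bT}$ is perfect.

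Let $\aX$ be smooth and proper over any commutative $\bF_p$-algebra $R$. For a map from $R$ to a perfect field $k$, put
\[
b(k)=\dim_{W(k)[1/p]}\bigl(TP_0(\aX_k)\oplus TP_1(\aX_k)\bigr)[1/p].
\]
By the theorem just quoted, this number is finite and is unchanged by extension of perfect fields. It therefore defines a function $b$ on $\Spec R$.

\begin{prop}\label{prop:betti}
The function $b$ is locally constant.
\end{prop}

\begin{proof}
The argument is the standard one for Breuil--Kisin modules; compare \cite[\S4.1]{BMS1} and \cite{Mats}. By To\"en~\cite{To}, a smooth and proper dg category is defined over a finitely generated subring, so we may assume $R$ has finite type. It then suffices to show that $b$ is invariant under specialization. Every specialization is realized by a map $R\to k[[x]]$ with $k$ a perfect field, so we may assume $R=k[[x]]$.

Let $A'=THH(R/\bS[x])$ and $M'=THH(\aX)\sma_{THH(R)}A'$. By \cite[11.5]{BMS2}, $A'$ is a cyclotomic $THH(R)$-algebra with $\varphi(x)=x^p$. Since $x$ is a $p$-basis of $R$, the cotangent complex of $R$ over $\bF_p[x]$ vanishes. Hence $A'/u=HH(R/\bF_p[x])=R$ and $\pi_*A'=R[u]$. The fixed point and Tate spectral sequences collapse and give
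\[
\pi_*(A')^{h\bT}=S[u,t]/(ut-p),\qquad\pi_*(A')^{t\bT}=S[t^{\pm1}].
\]
Here $S$ is a $p$-complete, $p$-torsion free $W(k)[x]$-algebra with $S/p=k[[x]]$, so $S=W(k)[[x]]$. The map $\varphi\colon S\to S$ is the Frobenius on $W(k)$ and takes $x$ to $x^p$. It is finite free of rank $p$.

By the theorem quoted above, $M'$ is perfect. Proposition~\ref{prop:Cp}, Lemma~\ref{lem:thick}, and \eqref{eq:NS} now give
\[
(M')^{h\bT}\sma_{(A')^{h\bT},\varphi}(A')^{t\bT}\simeq\bigl(M'\sma_{A',\varphi}(A')^{tC_p}\bigr)^{h\bT}\simeq(M')^{t\bT}.
\]
The map $\mathrm{can}$ is an equivalence after inverting $p$. So the finitely generated $S[1/p]$-module $H=\pi_i(M')^{t\bT}[1/p]$ satisfies $\varphi^*H\cong H$. The ring $S[1/p]$ is a principal ideal domain. The torsion submodule of $H$ has finite dimension over $W(k)[1/p]$, and $\varphi^*$ multiplies this dimension by $p$. Hence $H$ is free.

Finally, let $R\to k'$ be any map to a perfect field. The map $THH(k')\to THH(k'/\bS[x^{1/p^\infty}])$ is an equivalence \cite[11.7]{BMS2}, so $THH(R)\to THH(k')$ factors equivariantly through $A'$. As $M'$ is perfect,
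\[
TP(\aX_{k'})\simeq(M')^{t\bT}\sma_{(A')^{t\bT}}TP(k').
\]
Thus $b(k')$ is the sum of the ranks of the free modules $H$ for $i=0,1$. This is independent of $k'$.
\end{proof}

We return to a perfect ring $R$ with Witt vectors $W$. The trace gives an $E_\infty$ map $\bZ_p\to TP(\bF_p)$. Since the cotangent complex of $W$ over $\bZ_p$ vanishes mod $p$, it extends to an $E_\infty$ map $W\to TP(R)$, natural in $R$; compare \cite[\S3]{AMN}. The class $t$ then identifies $TP(R)$, as an associative $W$-algebra, with the dg algebra $\Lambda=W[t^{\pm1}]$ with zero differential. We may therefore represent $TP(R)$-modules by dg $\Lambda$-modules.

\begin{lem}\label{lem:lift}
Let $P$ be a $p$-complete $\Lambda$-module such that $P\sma_WR$ is represented by a finite cell dg $R[t^{\pm1}]$-module $\bar Q$. Then $P$ is represented by a dg module $Q$ that is finite free as a graded $\Lambda$-module and satisfies $Q/p=\bar Q$.
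\end{lem}

\begin{proof}
Represent $P$ by a dg module $D$ that is degreewise $p$-complete and $p$-torsion free. Choose a quasi-isomorphism $\bar f\colon\bar Q\to D/p$. Lift $\bar Q$ to a free graded module $Q$, its differential to a map $d$, and $\bar f$ to a graded map $f\colon Q\to D$. Suppose that
\[
d^2=p^n\alpha,\qquad d_Df-fd=p^n\beta,
\]
as is the case for $n=1$. Write $\partial$ for the differential on Hom complexes. Modulo $p$ we have $\partial\alpha=0$ and $\partial\beta=-f\alpha$. Since $\bar Q$ is a cell module,
\[
\bar f_*\colon\Hom(\bar Q,\bar Q)\to\Hom(\bar Q,D/p)
\]
is a quasi-isomorphism. So there are $\gamma$ and $g$ with $\alpha\equiv-\partial\gamma$ and $\beta\equiv f\gamma-\partial g$ modulo $p$. Replacing $(d,f)$ by $(d+p^n\gamma,f+p^ng)$ increases $n$ by one. In the limit, $d^2=0$ and $f$ is a chain map. It is a mod $p$ quasi-isomorphism between $p$-complete complexes, hence a quasi-isomorphism.
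\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
After splitting $R$ into finitely many factors, we may assume by Proposition~\ref{prop:betti} that $b$ is constant.

Put $\bar P=TP(\aX)\sma_WR$. It is a retract of $(TP(\aX)/p)\sma_WR$, so it is a small $R[t^{\pm1}]$-module by Theorem~\ref{main:K}(ii). If $\bar P$ is the image of an idempotent $e$ on a finite cell module, then the cone of $1-e$ is a finite cell module representing $\bar P\vee\Sigma\bar P$. Let $(Q,d)$ be the model of $P=TP(\aX)\vee\Sigma TP(\aX)$ given by Lemma~\ref{lem:lift}.

Let $k$ be a residue field of $R$. Since $Q/p$ is a cell module, the map from the derived tensor product $P\sma_WW(k)$ to the termwise tensor product $Q\otimes_WW(k)$ is an equivalence mod $p$. Its target is $p$-complete. By Theorem~\ref{main:K}(ii) with $\aY=\Perf(k)$, it follows that
\[
Q\otimes_WW(k)\simeq TP(\aX_k)\vee\Sigma TP(\aX_k).
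\]
Use $t$ to regard $d$ as an endomorphism of the finite free $W$-module $Q_0\oplus Q_1$. Since $b$ is constant, the rank of $d$ over $W(k)[1/p]$ is a number $r$ independent of $k$.

The ring $R$ is reduced, so $W$ embeds in the product of the rings $W(k)$. Hence all minors of $d$ of size $r+1$ vanish. Choose a minor $\delta$ of size $r$ with nonzero image in $W(R/\fm)$. Over $W[1/\delta]$ the cokernel of $d$ is free, so the image and kernel of $d$ are direct summands. Thus $Q[1/\delta]$ is chain homotopy equivalent to its homology, which is finite projective. Up to chain homotopy, its identity map factors through $L[1/\delta]$ for some finite free $\Lambda$-module $L$ with zero differential. Clearing denominators, some power $w$ of $\delta$ acts on $Q$ by a map that factors through $L$ up to chain homotopy. The same then holds for the retract $TP(\aX)$.
\end{proof}

\section{Two counterexamples (Proof of Theorem~\ref{main:sharp})}\label{sec:counter}

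In both examples $\aX\simeq\aX^{\op}$. A K\"unneth formula for $\aX\otimes_R\aX$ would therefore let us apply Lemma~\ref{lem:rec}(ii), and we show that the conclusion of that lemma fails.

\subsection*{The field $\bF_p(x)$}
Let $k=\bF_p(x)$ and $k'=k[y]/(y^p-y-x)=\bF_p(y)$. The extension is separable of degree $p$, so $\Perf(k')$ is smooth and proper over $k$. If $\kappa$ were an equivalence, then by Lemma~\ref{lem:rec}(ii) we would have
\begin{equation}\label{eq:false}
TP(k')\sma_{TP(k)}TP(\bar k)\simeq TP(k'\otimes_k\bar k)=TP(\bar k)^{\times p}.
\end{equation}

We first compute $TP_*(k)$ in even degrees. For $S=\bF_p[x][1/f]$, the filtration of \cite[1.10, 1.12]{BMS2} identifies $\tau_{[2n-1,2n]}TP(S)$ with $\Sigma^{2n}R\Gamma_{\mathrm{crys}}(S/\bZ_p)$. We have $TP/p\simeq HP(-/\bF_p)$ \cite[\S3]{AMN}, and the Hochschild homology of these rings lies in degrees $0$ and $1$. So $TP(k)$ is the $p$-completed colimit of the $TP(S)$. It follows that $TP_{2n}(k)$ is the kernel of $d/dx$ on the $p$-completion of $\bZ[x]_{(p)}$. Expansion in Laurent series shows that this kernel is $\bZ_p$. The same applies to $k'$.

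Now invert $p$ everywhere. Both $TP_*(k)$ and $TP_*(k')$ have as even part the graded field $K=\bQ_p[t^{\pm1}]$. The map $TP_*(k)\to TP_*(k')$ is injective, because its composite with the transfer is multiplication by $p$. So the cofiber $L$ of $TP(k)\to TP(k')$ has homotopy only in odd degrees. The groups $\Tor_s^{TP_*(k)}(\pi_*L,TP_*(\bar k))$ are computed by the normalized bar complex, whose $s$th term is
\[
\pi_*L\otimes_K(TP_*(k)/K)^{\otimes_Ks}\otimes_KTP_*(\bar k).
\]
This term lies in internal degrees congruent to $s+1$ modulo $2$, hence in odd total degree. By the K\"unneth spectral sequence \cite[IV.4.1]{EKMM}, $\pi_0(L\sma_{TP(k)}TP(\bar k))=0$. So $\pi_0$ of the left side of \eqref{eq:false} has dimension at most $1$ over $W(\bar k)[1/p]$. On the right side the dimension is $p$. This proves Theorem~\ref{main:sharp}(i).

\subsection*{The ring $\bZ_p$}
Let $A=THH(\bZ_p)$ and $M=THH(E)$. Suppose that $\kappa$ is a $p$-adic equivalence. Lemma~\ref{lem:rec}(ii), applied to $M/p$, gives
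\begin{equation}\label{eq:false2}
M/p\in\thick{A,A\sma\bT_+}.
\end{equation}
We rule this out with a Galois action, much as Adams operations are used in \cite[\S2]{AMN} to detect $K(1)$-local spectra that are not perfect.

Let $C$ be the completed algebraic closure of $\bQ_p$, with tilt $C^\flat$. The group $\Gamma=\Gal(\bar\bQ_p/\bQ_p)$ acts on the $A$-algebra $A'=THH(\aO_C)^\wedge_p$. The ring $(A')^{t\bT}$ is even and torsion free, with $\pi_{2n}=\Ainf\{n\}$ \cite[\S6]{BMS2}. Therefore
\[
H_i(N)=\pi_i\bigl((N\sma_AA')^{t\bT}/p\bigr)\otimes_{\aO_{C^\flat}}C^\flat
\]
defines a homology theory on $\Mod_A^{\bT}$ with values in $C^\flat$-vector spaces with semilinear $\Gamma$-action. It vanishes on $A\sma\bT_+$. On $A$ it vanishes in odd degrees, and $H_{2n}(A)$ is the Tate twist $C^\flat(n)$ \cite[4.24]{BMS1}. The finite iterated extensions of the simple objects $C^\flat(n)$ form a Serre subcategory. By \eqref{eq:false2} it contains $H_{-1}(M/p)$, and hence the subobject $H_{-1}(M)$.

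The $\Ainf$-cohomology of $E_{\aO_C}$ lies in degrees $0$, $1$, and $2$. So the filtration of \cite[1.8, 1.12]{BMS2} gives
\[
\pi_{-1}(M\sma_AA')^{t\bT}=H^1_{\Ainf}(E_{\aO_C}).
\]
By the \'etale comparison theorem \cite[1.8]{BMS1}, the base change of this module to $C^\flat$ is $V\otimes_{\bF_p}C^\flat$, where $V=H^1_{\text{\'et}}(E_C,\bF_p)$. Thus $V\otimes C^\flat$ embeds in $H_{-1}(M)$ and so contains some $C^\flat(n)$. In other words,
\[
U=(V(-n)\otimes_{\bF_p}C^\flat)^\Gamma\neq0.
\]

By the Ax--Sen--Tate theorem $C^\Gamma=\bQ_p$, so $(C^\flat)^\Gamma=\lim_{z\mapsto z^p}\bQ_p=\bF_p$. Hence $\dim_{\bF_p}U\leq2$. The Frobenius of $C^\flat$ permutes the finite set $U$, so $U\subset V(-n)\otimes\bar\bF_p$. Inertia acts trivially on $\bar\bF_p\subset C^\flat$. It must therefore fix a nonzero vector of $V(-n)$, and so it stabilizes a line in $V$. But $V$ is dual to $E[p]$. For supersingular reduction over $\bQ_p$, inertia acts irreducibly on $E[p]$, through a cyclic group of order $p^2-1$ \cite[\S1.11]{Se}. This contradiction proves Theorem~\ref{main:sharp}(ii).

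\end{document}
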